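\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{question}[theorem]{\sc Question}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Commutators of concise words]{On commutators of concise words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A group-word is concise if its verbal subgroup is finite in every group where the word has finitely many values. Azevedo and Shumyatsky suggested that the commutator of two concise words in disjoint variables might always be concise. We show that this is false in general, but true for conciseness in residually finite groups. We also prove that if $w$ is a multilinear commutator word, then $w(u_1,\dots,u_r)$ is concise when one of the words $u_i$ is an arbitrary concise word and each of the others is a non-commutator word or an $n$-Engel word with $n\leq4$.
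\end{abstract}
\maketitle

\section{Introduction}

Let $w$ be a group-word and $G$ a group. We write $G_w$ for the set of values of $w$ in $G$ and $w(G)$ for the subgroup they generate. The word $w$ is called concise if the finiteness of $G_w$ always implies that of $w(G)$. Answering a question of P. Hall, Ivanov \cite{ivanov} found a word that is not concise. Other examples appear in \cite[Theorem 39.7]{olsh} and \cite{stor}.

The classical positive results concern two families. The first consists of the non-commutator words, in which some variable has non-zero exponent sum (P. Hall). The second consists of the multilinear commutator words, which are built from distinct variables by taking commutators (Turner-Smith \cite{ts}, Wilson \cite{jcrw}). The Engel word $[x,{}_ny]$ is also known to be concise for $n\leq4$ \cite{abru,femotra}.

More recent work combines the two families. For non-commutator words $u_i$, conciseness of $[u_1,u_2]$ was proved by Delizia, Shumyatsky, Tortora and Tota \cite{dstt}, and that of $[u_1,u_2,u_3]$ by Azevedo and Shumyatsky \cite{as}, who conjectured the same for $[u_1,\dots,u_r]$. Fern\'andez-Alcober and Pintonello confirmed the conjecture in \cite{fp1}. In \cite{fp2} they obtained the strongest result in this direction known to us: $w(u_1,\dots,u_r)$ is concise for every multilinear commutator word $w$ and all non-commutator words $u_1,\dots,u_r$. These results leave open a broader possibility raised in \cite{as}.

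\begin{question}\label{quest} If $u$ and $v$ are concise words, must $[u,v]$ be concise?
\end{question}

{\sc Convention.} In expressions such as $[u,v]$ and $w(u_1,\dots,u_r)$, where words are substituted in a multilinear commutator, the substituted words have pairwise disjoint sets of variables.

In this paper we answer Question \ref{quest}. Our first result extends the theorem of \cite{fp2} by allowing one entry about which nothing is assumed except conciseness.

\begin{theorem}\label{main} Let $w=w(x_1,\dots,x_r)$ be a multilinear commutator word. Suppose that one of the words $u_1,\dots,u_r$ is concise, and that each of the others is either a non-commutator word or an Engel word $[x,{}_ny]$ with $n\leq4$. Then $w(u_1,\dots,u_r)$ is concise.
\end{theorem}

For instance, $[u,v]$ is concise for every concise word $u$ and every word $v$ that is a non-commutator or a multilinear commutator. The word $[[x,{}_4y],[z,{}_4t]]$ is concise as well.

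The proof rests on a stronger form of conciseness, which passes to commutators. Call a word $w$ \emph{absolutely concise} if, for every group $G$, each non-zero homomorphism $w(G)\to\Z$ takes infinitely many values on $G_w$. We will see that such words are concise, and that they include all non-commutator words and all concise Engel words. Thus Theorem \ref{main} is a special case of the following statement.

\begin{theorem}\label{general} Let $w=w(x_1,\dots,x_r)$ be a multilinear commutator word, and let $u_1,\dots,u_r$ be concise words.

{\rm(i)} If all the $u_i$ are absolutely concise, then so is $w(u_1,\dots,u_r)$.

{\rm(ii)} If at most one of the $u_i$ is not absolutely concise, then $w(u_1,\dots,u_r)$ is concise.
\end{theorem}

One cannot allow two arbitrary concise entries. Indeed, the answer to Question \ref{quest} is negative, even for two copies of the same word.

\begin{theorem}\label{counter} There is a concise word $v$ in four variables such that $[v,v']$ is not concise, where $v'$ is a copy of $v$ in new variables. More precisely, in some $2$-generator group the word $[v,v']$ has at most nine values, and they generate an infinite cyclic central subgroup.
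\end{theorem}

A word $w$ is concise in a class of groups if $w(G)$ is finite for each group $G$ of the class with $G_w$ finite. The case of residually finite groups, or equivalently of profinite groups, has received much attention (see \cite[p.\ 15]{segal}). It is shown in \cite{as} that $[u,v]$ is concise in this class if $u$ is and $v$ is a non-commutator word. Here the answer to Question \ref{quest} is positive without any restriction.

\begin{theorem}\label{resfin} Let $w=w(x_1,\dots,x_r)$ be a multilinear commutator word. If $u_1,\dots,u_r$ are concise in residually finite groups, then so is $w(u_1,\dots,u_r)$.
\end{theorem}

The result of \cite{as} also has a version for bounded conciseness. We make no such claim for Theorem \ref{resfin}.

Section 2 introduces the basic tools. Theorems \ref{main} and \ref{general} are proved in Section 3, and Theorem \ref{resfin} in Section 4. These proofs are elementary and do not use \cite{fp1,fp2}. Theorem \ref{counter} depends on deep results: the work of Novikov--Adian and Kostrikin on the Burnside problems, and a construction of Ivanov and Storozhev \cite{is} based on Olshanskii's graded presentations. We extract what is needed from that construction in Section 5 and prove the theorem in Section 6.

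\section{Preliminaries}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, so that
$$[ab,c]=[a,c]^b[b,c],\qquad [a,bc]=[a,c][a,b]^c.$$
If $A$ is an abelian normal subgroup of $G$ and $g\in G$, then $a\mapsto[a,g]$ and $a\mapsto[g,a]$ are endomorphisms of $A$. If $X$ and $Y$ are normal subsets of $G$, then $[\langle X\rangle,\langle Y\rangle]$ is generated by the elements $[x,y]$ with $x\in X$ and $y\in Y$. In particular, $w(G)=[u(G),v(G)]$ for $w=[u,v]$.

The first lemma is the usual starting point in the study of conciseness.

\begin{lemma}\label{schur} Let $H$ be a group generated by a finite normal subset. The elements of finite order in $H$ form a finite subgroup $T$, and $H/T$ is free abelian of finite rank.
\end{lemma}
\begin{proof} The group $H$ permutes the generating set by conjugation, so its centre has finite index. By Schur's theorem \cite[10.1.4]{robinson}, $H'$ is finite. The result follows since $H/H'$ is finitely generated and abelian.
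\end{proof}

\begin{lemma}\label{image} Let $v$ be absolutely concise, and let $\varphi$ be a homomorphism defined on $v(G)$ such that $\varphi(G_v)$ is finite. Then $\varphi$ has finite image. In particular, $v$ is concise.
\end{lemma}
\begin{proof} The image is generated by its finite normal subset $\varphi(G_v)$. If it were infinite, it would map onto $\Z$ by Lemma \ref{schur}, contrary to the hypothesis on $v$. For the last assertion take $\varphi$ to be the identity.
\end{proof}

Call a homomorphism $f\colon w(G)\to\Z$ \emph{bounded} if $f(G_w)$ is finite. Call $G$ \emph{$w$-reduced} if the kernels of the bounded homomorphisms have trivial intersection. In that case $w(G)$ is torsion-free abelian.

\begin{lemma}\label{reduced} Let $w$ be a word.

{\rm(i)} If $w(G)=1$ for every $w$-reduced group $G$, then $w$ is absolutely concise.

{\rm(ii)} Let $G$ be $w$-reduced and $a\in w(G)$. Suppose that, for some $l$, every positive power of $a$ is a product of at most $l$ elements of $G_w\cup G_w^{-1}$. Then $a=1$.
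\end{lemma}
\begin{proof} (i) Let $G$ be any group, and let $K$ be the intersection of the kernels of the bounded homomorphisms $w(G)\to\Z$. Conjugation by elements of $G$ permutes these homomorphisms, so $K$ is normal in $G$. They all factor through $w(G/K)=w(G)/K$, so $G/K$ is $w$-reduced. Hence $K=w(G)$, as required.

(ii) If $f$ is bounded, then the integers $kf(a)=f(a^k)$, for $k\geq1$, form a finite set. Thus $f(a)=0$ for all bounded $f$.
\end{proof}

\begin{lemma}\label{examples} Non-commutator words are absolutely concise. An Engel word is absolutely concise whenever it is concise.
\end{lemma}
\begin{proof} Let $G$ be $w$-reduced and put $W=w(G)$. We show that $W=1$ in both cases.

If $w$ is a non-commutator word, there is $e\geq1$ such that all $e$th powers in $G$ are $w$-values. By Lemma \ref{reduced}(ii), $a^e=1$ for all $a\in W$. So $W=1$.

Now let $w=[x,{}_ny]$ be concise, and take $a\in W$ and $g\in G$. Since $[a,{}_ng]^k=[a^k,{}_ng]\in G_w$ for all $k$, we have $[a,{}_ng]=1$. Next, suppose that $b\in W$ satisfies $[b,g,g]=1$. Then $[b,g]^k=[b,g^k]=b^{-1}b^{g^k}$. If $b$ is a product of $l$ elements of $G_w\cup G_w^{-1}$, then $b^{-1}b^{g^k}$ is a product of $2l$ of them. Hence $[b,g]=1$. Applying this to $b=[a,{}_jg]$ for $j=n-2,\dots,0$, we get $[a,g]=1$. Thus $W$ is central.

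If $f\colon W\to\Z$ is bounded, then $\ker f$ is normal in $G$ and $w$ has finitely many values in $G/\ker f$. Conciseness makes $f(W)$ finite, so $f=0$. Therefore $W=1$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

In this section and the next, given $w=[u,v]$ and a group $G$, we put
$$X=G_u,\quad Y=G_v,\quad U=u(G),\quad V=v(G),\quad W=w(G).$$
Thus $G_w=\{[x,y]\mid x\in X,\ y\in Y\}$ and $W=[U,V]\leq U\cap V$. The device of moving a power inside a commutator with an entry in an abelian normal subgroup is taken from \cite{as,fp1}. There it is used for words whose values include all $e$th powers. The next lemma needs no such assumption.

\begin{lemma}\label{central} Let $w=[u,v]$, where $v$ is absolutely concise, and let $G$ be $w$-reduced. Then $[W,U]=1$.
\end{lemma}
\begin{proof} We first show that $U$ centralizes $[W,V]$. Let $a\in W$ and $y\in Y$, and put $b=[a,y]$. For every $k$ we have $b^k=[a^k,y]=y_k^{-1}y$, where $y_k=y^{a^k}\in Y$. So for $x\in X$,
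$$[x,b]^k=[x,y_k^{-1}y]=[x,y]\,\big([x,y_k]^{-1}\big)^{y_k^{-1}y}\in G_wG_w^{-1}.$$
By Lemma \ref{reduced}(ii), $[x,b]=1$. The elements $b$ generate $[W,V]$, so the claim follows.

Now fix $x\in X$ and $z\in U$. For $y_1,y_2\in V$ we have
$$[x,y_1y_2]\equiv[x,y_1][x,y_2]\pmod{[W,V]}.$$
The endomorphism $a\mapsto[a,z]$ of $W$ is trivial on $[W,V]$. Hence $\varphi(y)=[x,y,z]$ defines a homomorphism $\varphi\colon V\to W$. If $y\in Y$, then
$$\varphi(y)=[x,y]^{-1}[x,y]^z\in G_w^{-1}G_w.$$
Consequently, for each bounded $f\colon W\to\Z$, the map $f\circ\varphi$ takes finitely many values on $Y$. It is therefore zero, since $v$ is absolutely concise. As $G$ is $w$-reduced, $\varphi$ is trivial. Thus $z$ commutes with every $w$-value.
\end{proof}

\begin{proposition}\label{both} If $u$ and $v$ are absolutely concise, then so is $[u,v]$.
\end{proposition}
\begin{proof} Put $w=[u,v]$, let $G$ be $w$-reduced, and fix $y\in Y$. By Lemma \ref{central}, the map $\psi(x)=[x,y]$ is a homomorphism $U\to W$. It sends $X$ into $G_w$. Since $u$ is absolutely concise, $f\circ\psi=0$ for every bounded $f\colon W\to\Z$. So $\psi$ is trivial. Hence $W=1$, and Lemma \ref{reduced}(i) applies.
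\end{proof}

The hypothesis of the next result holds whenever $u$ is concise. The extra generality will be needed in Section 6. The counting of cosets in the proof follows \cite[Lemma 6.1]{as}.

\begin{proposition}\label{one} Let $v$ be absolutely concise. Let $u$ be a word such that $[u(H),v(H)]$ is finite for every group $H$ in which $H_u$ is finite. Then $[u,v]$ is concise.
\end{proposition}
\begin{proof} Put $w=[u,v]$ and let $G_w$ be finite. By Lemma \ref{schur} we may factor out the torsion subgroup of $W$ and assume that $W$ is torsion-free abelian. We must show that $W=1$. The subgroup $C=C_G(W)$ has finite index, because $G$ permutes the finite set $G_w$.

Fix $x\in X$. The identity $[x,y_1y_2]=[x,y_1]^{y_2}[x,y_2]$, valid for $y_1,y_2\in V$, shows that
$$V\to(G/C)\ltimes W,\qquad y\mapsto(yC,[x,y])$$
is a homomorphism. It takes finitely many values on $Y$, so its image is finite by Lemma \ref{image}. If $y\in V\cap C$, it follows that $[x,y]$ has finite order, and so $[x,y]=1$. As $x$ was arbitrary,
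\begin{equation}\label{VC} [U,V\cap C]=1.\end{equation}

Choose $y_1,\dots,y_s\in Y$ that generate $V$ modulo $V\cap C$. Suppose that $x,x'\in X$ satisfy $[x,y_i]=[x',y_i]$ for all $i$. Then $x'x^{-1}$ commutes with each $y_i$. By \eqref{VC} it also centralizes $V\cap C$, so it lies in $C_G(V)$. Therefore $u$ has at most $|G_w|^s$ values in $H=G/C_G(V)$.

By hypothesis, the image of $W$ in $H$ is finite, say of order $j$. For $a\in W$ and $y\in V$ we get $[a,y]^j=[a^j,y]=1$, whence $[a,y]=1$. So $V\leq C$, and \eqref{VC} gives $W=[U,V]=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}] We use induction on $r$, the case $r=1$ being trivial. For $r\geq2$ write $w(u_1,\dots,u_r)=[u,v]$, where $u$ and $v$ are multilinear commutators in complementary subsets of the $u_i$. Part (i) follows from the induction hypothesis and Proposition \ref{both}.

For (ii), note that $[v,u]=[u,v]^{-1}$ is concise exactly when $[u,v]$ is. So we may assume that all the $u_i$ occurring in $v$ are absolutely concise. Then $v$ is absolutely concise by (i), and $u$ is concise by induction. Proposition \ref{one} completes the proof.
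\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] The words $[x,{}_ny]$ with $n\leq4$ are concise \cite{abru,femotra}. By Lemma \ref{examples}, all the $u_i$ except possibly one are absolutely concise. Apply Theorem \ref{general}(ii).
\end{proof}

\section{Proof of Theorem \ref{resfin}}

By induction on $r$, it is enough to treat $w=[u,v]$, where $u$ and $v$ are concise in residually finite groups. Let $G$ be a residually finite group with $G_w$ finite.

\begin{lemma}\label{indices} The indices $[U:C_U(V)]$ and $[V:C_V(U)]$ are finite.
\end{lemma}
\begin{proof} Choose a normal subgroup $N$ of finite index such that distinct $w$-values remain distinct in $G/N$. Let $x,x'\in X$ be congruent modulo $N$. For each $y\in Y$ the $w$-values $[x,y]$ and $[x',y]$ are congruent modulo $N$, and so they are equal. This means that $x'x^{-1}\in C_G(V)$. Hence $u$ has at most $[G:N]$ values in $G/C_G(V)$.

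The group $G/C_G(V)$ is residually finite. Indeed, if $g\notin C_G(V)$, pick $y\in V$ with $[g,y]\neq1$ and a normal subgroup $L$ of finite index not containing $[g,y]$. Then $g\notin C_G(V)L$. The hypothesis on $u$ now shows that the image of $U$ in $G/C_G(V)$ is finite. The second index is finite by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resfin}] The conclusion of Lemma \ref{indices} is inherited by quotients of $G$, and we will not use residual finiteness again. So by Lemma \ref{schur} we may assume that $W$ is torsion-free abelian. Let $j$ be the product of the two indices.

For $a\in W$ and $y\in V$ we have $[a,y]^j=[a^j,y]=1$, so $[W,V]=1$. For $x\in U$ and $y\in V$ it follows that $[x,y]^j=[x,y^j]=1$. Hence $W=1$.
\end{proof}

\section{A word with independent values}

The known non-concise words come from central extensions of relatively free groups, in which the defining relators become independent \cite{ivanov,olsh,stor}. We need a precise form of this phenomenon for free groups of infinite rank, and we derive it from \cite{is}. Lemma numbers refer to the arXiv version of that paper.

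Fix parameters as in \cite{is}: integers $h,d,n$ and a real number $\zeta>0$, with $20\mid h$ and $n\gg d\gg\zeta^{-1}\gg h\gg1$. Let $(\varepsilon_k)$ be the sequence of period $10$ beginning with
$$1,\ 1,\ 1,\ -1,\ 1,\ 1,\ -1,\ -1,\ -1,\ -1.$$
Put $n_k=n+2k-2$ for $1\leq k<h/2$, put $n_{h/2}=n+3h/2-2$, and put $n_{h/2+k}=-(n+2k-1)$ for $1\leq k\leq h/2$. The numbers $|n_1|,\dots,|n_h|$ are distinct, and $\sum_{k=1}^h n_k=\sum_{k=1}^h\varepsilon_k=0$. Define
\begin{gather*}
t=(x^dy^d)^dx^d,\qquad c=t^dx^dt^{-d}x^{-d},\qquad \sigma(x,y)=c^dy,\\
\rho(x,z)=x^{\varepsilon_1}z^{n_1}\cdots x^{\varepsilon_h}z^{n_h},\qquad \tau(x,y)=\rho(x,\sigma(x,y)).
\end{gather*}
Both $\rho$ and $\tau$ have zero exponent sum in each variable. In \cite{is} the words $\sigma$ and $\tau$ are called $v_1$ and $w_1$. That paper also uses a word $w_2$ with zero exponent sums, whose form is irrelevant here. We write $\mathfrak M(F)$ for the subgroup of a group $F$ generated by the values of $\tau$ and $w_2$. Note that $\mathfrak M(F)\leq F'$.

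\begin{proposition}\label{indep} Let $F$ be a non-abelian free group of at most countable rank, and let $N=\mathfrak M(F)$. The distinct non-trivial images of $\tau$-values in the abelian group $N/[N,F]$ are linearly independent over $\Z$.
\end{proposition}

Assume for now that $F$ has finite rank. Section 2 of \cite{is} constructs sets of relators $\emptyset=\mathcal R_0\subseteq\mathcal R_1\subseteq\cdots$. Let $\Gamma_i$ be the quotient of $F$ by the normal closure of $\mathcal R_i$. The \emph{periods of rank $i$} form a set of words of length $i$ that is maximal subject to two conditions: no period is conjugate in $\Gamma_{i-1}$ to a power of a shorter word, and no two are conjugate in $\Gamma_{i-1}$ up to inversion. By induction on length, every word of length $l\geq1$ is conjugate in $\Gamma_{l-1}$ to a power of a period of rank at most $l$.

In this section $X,Y,W$ denote words in the generators of $F$. Conjugacy of pairs means simultaneous conjugacy. We use the following facts.

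\begin{itemize}
\item[(F1)] Let $A$ be a period of rank $i$. Suppose that in $\Gamma_{i-1}$ the element $\sigma(X,Y)$ is conjugate to $A^f$ and $\tau(X,Y)\neq1$. Then there are a pair $(X_0,Y_0)$ with the same two properties and a relator $\rho(T_0,A^f)\in\mathcal R_i$ such that $(T_0,A^f)$ is conjugate to $(X_0,\sigma(X_0,Y_0))$ in $\Gamma_{i-1}$. This is part of the definition of $\mathcal R_i$ in \cite[\S2]{is}.

\item[(F2)] The presentations of the groups $\Gamma_i$ satisfy Olshanskii's condition R, and $N$ is the normal closure of $\bigcup_i\mathcal R_i$ \cite[Lemma 1 and \S4]{is}.

\item[(F3)] Each $\Gamma_j$ is torsion-free, and every period of rank at most $j+1$ generates a malnormal subgroup of $\Gamma_j$. If non-trivial powers of two such periods are conjugate in $\Gamma_j$, then the periods are conjugate in $\Gamma_j$ up to inversion \cite[Lemmas 2 and 3]{is}.

\item[(F4)] Suppose that $X$ and $Y$ do not commute in $\Gamma_j$, and that $\sigma(X,Y)$ is conjugate in $\Gamma_j$ to a power of a period $A$ of rank at most $j$. After replacing $(X,Y)$ by a pair conjugate to it in $\Gamma_j$, we have $\sigma(X,Y)=WA^fW^{-1}$ in $\Gamma_j$, where
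$$|X|,|Y|<|A|,\qquad 0<|f|\leq10\zeta^{-1},\qquad |W|<10\zeta^{-2}|A|.$$
This is obtained by chaining the estimates of \cite[Lemmas 6 and 7]{is}. They give $|X|,|Y|\leq70\zeta^{-7}d^{-3}|A|$.

\item[(F5)] If $(X,Y)$ and $(X_0,Y_0)$ are non-commuting pairs in $\Gamma_j$ whose $\sigma$-values are conjugate in $\Gamma_j$, then the pairs are conjugate in $\Gamma_j$ \cite[Lemma 12]{is}.

\item[(F6)] If a graded presentation $F/K$ satisfies condition R, then it is aspherical, and the relators map to a basis of the free abelian group $K/[K,F]$ \cite[\S25 and Theorem 31.1]{olsh}.

\item[(F7)] A word of length less than $ni$ that is trivial in some $\Gamma_j$ is trivial in $\Gamma_{i-1}$. This follows from \cite[Lemma 23.16]{olsh}, since relators of rank at least $i$ have length at least $hni$.
\end{itemize}

The construction in \cite{is} only considers pairs with $\tau(X,Y)\neq1$ in $\Gamma_{i-1}$. The next lemma will show that no relevant pair is lost in this way.

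\begin{lemma}\label{nontrivial} Let $A$ be a period of rank $i$, and let $0<|f|\leq10\zeta^{-1}$. Let $T$ be a word of minimal length representing its element of $\Gamma_{i-1}$. Suppose that $|T|<di$ and that $T\notin\langle A\rangle$ in $\Gamma_{i-1}$. Then $S=\rho(T,A^f)$ is non-trivial in $\Gamma_{i-1}$.
\end{lemma}
\begin{proof} We check that $\mathcal R_{i-1}\cup\{S\}$ satisfies condition R of \cite[\S25]{olsh}, with $S$ as the only relator of rank $i$. Then (F6) shows that $S$ is not a consequence of $\mathcal R_{i-1}$.

Write $S=T_1A^{m_1}\cdots T_hA^{m_h}$, where $T_k=T^{\varepsilon_k}$ and $m_k=fn_k$. The first clauses of condition R require that $|m_k|\geq n$ and that the ratios $|m_k/m_l|$ be close to $1$. These hold just as for the relators in (F1). The next clauses require that each $T_k$ be of minimal length, shorter than $di$, and outside $\langle A\rangle$ in $\Gamma_{i-1}$. These are our hypotheses.

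The remaining clauses are of small cancellation type. They exclude proper powers, and they forbid a long block of consecutive syllables $T_kA^{m_k}$ of the cyclic word $S$ from matching a block of syllables $T'_kA^{m'_k}$ at a different place in $S$, or in $S^{-1}$. Here the blocks match if there are integers $a_k,c_k$ such that
$$T'_k=A^{a_k}T_kA^{c_k}\ \text{ in }\Gamma_{i-1},\qquad m_k=c_k+m'_k+a_{k+1}$$
along the block.

Consider such a match. If $T'_k=T_k^{-1}$, then $(T_kA^{a_k})^2=A^{a_k-c_k}$. Since $\Gamma_{i-1}$ is torsion-free and $\langle A\rangle$ is malnormal, this forces $T_k\in\langle A\rangle$, which is false. So $T'_k=T_k$, and malnormality gives $a_k=c_k=0$. Hence $m_k=m'_k$ along the block. But the numbers $|m_1|,\dots,|m_h|$ are distinct. So two consecutive exponents determine their place in $S$, and they do not occur in that order in $S^{-1}$. Thus only the trivial match exists. In particular, $S$ is not a proper power, since that would give a match of $S$ with a non-trivial cyclic shift of itself.
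\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}] First let $F$ have finite rank. By (F2) and (F6), it suffices to prove that each $\tau(X,Y)$ is congruent modulo $[N,F]$ to $1$ or to a relator. The group $N/[N,F]$ is central in $F/[N,F]$, and $\tau$ has zero exponent sums. So the class of $\tau(X,Y)$ modulo $[N,F]$ depends only on the conjugacy class of the pair $(X,Y)$ in $F/N$.

If $X$ and $Y$ commute in $F/N$, then they commute in $\Gamma_j$ for all large $j$. By (F3) they lie in a common cyclic subgroup there, and so $\tau(X,Y)\in[N,F]$.

Suppose that they do not commute in $F/N$. For large $j$, the element $\sigma(X,Y)$ is conjugate in $\Gamma_j$ to a power of a period $A$ of some rank $i\leq j$. Replace the pair as in (F4). The word $\sigma$ has length at most $8d^4$, so $\sigma(X,Y)WA^{-f}W^{-1}$ has length less than $9d^4i<ni$. By (F7),
$$\sigma(X,Y)=WA^fW^{-1}\quad\text{in }\Gamma_{i-1}.$$
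Let $T$ be a shortest word equal to $W^{-1}XW$ in $\Gamma_{i-1}$. Then $|T|<di$. Since $|X|<i$, the word $T$ is conjugate in $\Gamma_{i-1}$ to a non-trivial power of a period shorter than $A$. By (F3) and the definition of a period, $T\notin\langle A\rangle$ in $\Gamma_{i-1}$. Lemma \ref{nontrivial} now gives
$$\tau(X,Y)=W\rho(T,A^f)W^{-1}\neq1\quad\text{in }\Gamma_{i-1}.$$

Take $(X_0,Y_0)$ and $T_0$ as in (F1). Neither $(X,Y)$ nor $(X_0,Y_0)$ commutes in $\Gamma_{i-1}$, because their $\tau$-values are non-trivial. By (F5) the two pairs are conjugate in $\Gamma_{i-1}$. As $\rho$ also has zero exponent sums, we obtain
$$\tau(X,Y)\equiv\tau(X_0,Y_0)=\rho(X_0,\sigma(X_0,Y_0))\equiv\rho(T_0,A^f)\pmod{[N,F]}.$$
The last word is a relator, as required.

Now let $F$ have infinite rank. Any finite set of $\tau$-values consists of $\tau$-values of a non-abelian free factor $F_0$ of finite rank. The natural map $\mathfrak M(F_0)/[\mathfrak M(F_0),F_0]\to N/[N,F]$ is injective, because a retraction $F\to F_0$ induces a left inverse. So the result follows from the case of finite rank.
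\end{proof}

We close the section with two computations. Put $s_k=\varepsilon_1+\dots+\varepsilon_k$. This sequence has period $10$ and begins $1,2,3,2,3,4,3,2,1,0$. We have
\begin{equation}\label{rho}\rho(x,z)=\prod_{k=1}^h x^{s_k}z^{n_k}x^{-s_k}.\end{equation}
Also $n_k+n_{h/2+k}=-1$ for $k<h/2$, while $n_{h/2}+n_h=h/2-1$. Therefore
$$P(\lambda):=\sum_{k=1}^hn_k\lambda^{s_k}=\frac h{20}\,(9-2\lambda-3\lambda^2-3\lambda^3-\lambda^4).$$
Comparing real parts, we see that $1$ is the only root of $P$ on the unit circle. Moreover, $\sigma(x,y)$ is congruent to $y$ modulo the derived subgroup of $\langle x,y\rangle$. So \eqref{rho} yields
\begin{equation}\label{class2}\tau(x,y)\equiv[x,y]^\kappa\pmod{\gamma_3(\langle x,y\rangle)},\qquad \kappa=P'(1)=-\frac{21h}{20}\neq0.\end{equation}

\section{Proof of Theorem \ref{counter}}

Choose a prime $p$ for which the free Burnside group of rank $2$ and exponent $p$ is infinite \cite{adian}. By Kostrikin's theorem \cite{kost}, this group has a largest finite quotient. Hence there is a word $e=e(z_1,z_2)$ which is a law in every finite group of exponent $p$, but is non-trivial in the free Burnside group on $z_1,z_2$. Multiplying $e$ by $z_1^p$ if necessary, we may assume that it is a non-commutator word. Define
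$$u=\tau(x^p,y^p),\qquad v=[u,e].$$
The idea of substituting powers in a non-concise word, so that a quotient group can permute its values, comes from \cite{bks}. Here the word $e$ makes use of the gap between finite and infinite groups of exponent $p$.

\begin{lemma}\label{vconcise} The word $v$ is concise.
\end{lemma}
\begin{proof} The word $e$ is absolutely concise by Lemma \ref{examples}. By Proposition \ref{one}, it is enough to show that $[u(G),e(G)]$ is finite whenever $G_u$ is finite. In view of Lemma \ref{schur}, we may assume that $U=u(G)$ is free abelian of finite rank, and we write it additively. The group $G/C_G(U)$ is finite.

Let $g\in G$, and let $\xi$ be the automorphism $a\mapsto g^pag^{-p}$ of $U$. Since $c(x,1)=1$, the map $a\mapsto c(g^p,a)$ is an endomorphism $\eta$ of $U$, given by an integral Laurent polynomial in $\xi$. Thus $\sigma(g^p,a)=(1+d\eta)a$. By \eqref{rho},
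$$u(g,ka)=kp\,P(\xi)(1+d\eta)a\qquad(a\in U,\ k\in\Z).$$
As $G_u$ is finite, $P(\xi)(1+d\eta)=0$. The determinant of $1+d\eta$ is congruent to $1$ modulo $d$ and so is non-zero. Hence $P(\xi)=0$.

Since $\xi$ has finite order, it is diagonalizable over $\mathbb C$, and its eigenvalues are roots of $P$ on the unit circle. Therefore $\xi=1$. This shows that the finite group $G/C_G(U)$ has exponent dividing $p$. By the choice of $e$, the subgroup $e(G)$ centralizes $U$.
\end{proof}

Let $F$ be the free group on $a,b$. Put $R=F^p$, $B=F/R$ and $N=\mathfrak M(R)$. The group $R$ is free, and $N/[N,R]$ is a right $B$-module under conjugation. We write this module additively and use a bar for the map $N\to N/[N,R]$. Let $\Omega$ be the set of non-zero images of the $\tau$-values of $R$. It is permuted by $B$. By Proposition \ref{indep}, the image of $H=\tau(R)$ is the free abelian group $\Z\Omega$ with basis $\Omega$. Set
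$$\omega_1=\overline{\tau(a^p,b^p)},\qquad \omega_2=\overline{\tau(a^{2p},b^p)}.$$

\begin{lemma}\label{orbits} The elements $\omega_1$ and $\omega_2$ belong to $\Omega$, lie in different $B$-orbits, and have trivial stabilizers in $B$.
\end{lemma}
\begin{proof} Let $L$ be the free right $\Z B$-module with basis $l_1,l_2$. Consider the Magnus homomorphism $F\to B\ltimes L$ given by $a\mapsto(aR,l_1)$ and $b\mapsto(bR,l_2)$. It induces a $B$-module homomorphism $R/R'\to L$ which sends $a^p$ to $\sum_{i=0}^{p-1}l_1a^i$ and $b^p$ to $\sum_{j=0}^{p-1}l_2b^j$. Since $N\leq R'$, we obtain $B$-module homomorphisms
$$N/[N,R]\to R'/\gamma_3(R)\cong{\textstyle\bigwedge^2}(R/R')\to{\textstyle\bigwedge^2}L.$$
By \eqref{class2}, their composite sends $\omega_1$ to $\kappa\mu$ and $\omega_2$ to $2\kappa\mu$, where
$$\mu=\sum_{i,j=0}^{p-1}l_1a^i\wedge l_2b^j.$$
The elements $l_1g\wedge l_2g'$, with $g,g'\in B$, are part of a basis of $\bigwedge^2L$ and are permuted by $B$. So $\kappa\mu$ and $2\kappa\mu$ are non-zero and lie in different orbits. An element of $B$ fixing $\mu$ lies in $\langle aR\rangle\cap\langle bR\rangle$, which is trivial.
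\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{counter}] The word $v$ is concise by Lemma \ref{vconcise}. Put $w=[v,v']$. Define a bilinear form $\beta\colon\Z\Omega\times\Z\Omega\to\Z$ by
$$\beta(\omega_1g,\omega_2g)=1,\qquad\beta(\omega_2g,\omega_1g)=-1\qquad(g\in B),$$
and by $\beta=0$ on all other pairs of basis elements. By Lemma \ref{orbits} this form is well defined and alternating. It is clearly $B$-invariant.

The subgroup $H$ is free, so $H'/\gamma_3(H)\cong\bigwedge^2(H/H')$. Hence there is a homomorphism $\theta\colon H'\to\Z$ such that
$$\theta([h_1,h_2])=\beta(\overline{h_1},\overline{h_2})\qquad(h_1,h_2\in H).$$
The subgroup $H$ is normal in $F$, and $\theta$ is invariant under conjugation by $F$. So $K=\ker\theta$ is normal in $F$, and $H'/K$ is a central subgroup of $G=F/K$ which $\theta$ embeds in $\Z$.

Every $u$-value of $F$ is a $\tau$-value of $R$. Consequently every $v$-value of $F$ lies in $H$, and its image in $\Z\Omega$ is either $0$ or of the form $\omega g-\omega$, with $\omega\in\Omega$ and $g\in B$. It follows that every $w$-value of $F$ lies in $H'$ and is sent by $\theta$ to an integer of absolute value at most $4$. Thus $|G_w|\leq9$ and $w(G)\leq H'/K$.

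Finally, let $g$ be the image of $e(a,b)$ in $B$. By the choice of $e$ we have $g\neq1$. The $v$-values $h_1=[u(a,b),e(a,b)]$ and $h_2=[u(a^2,b),e(a,b)]$ have images $\omega_1g-\omega_1$ and $\omega_2g-\omega_2$. The stabilizers of $\omega_1$ and $\omega_2$ are trivial, so $\beta(\omega_1g,\omega_2)=\beta(\omega_1,\omega_2g)=0$. Therefore
$$\theta([h_1,h_2])=\beta(\omega_1g,\omega_2g)+\beta(\omega_1,\omega_2)=2.$$
Since $[h_1,h_2]$ is a $w$-value, $w(G)$ is an infinite cyclic central subgroup of $G$.
\end{proof}

By Theorem \ref{general}, the concise word $v$ is not absolutely concise, so the two notions are different. By Theorem \ref{resfin}, the word $[v,v']$ is nevertheless concise in residually finite groups.

\begin{thebibliography}{99}
\bibitem{abru} A. Abdollahi, F. Russo, On a problem of P. Hall for Engel words, Arch. Math. (Basel) 97 (2011), 407--412.
\bibitem{adian} S. I. Adian, The Burnside Problem and Identities in Groups, Springer, Berlin, 1979.
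\bibitem{as} J. Azevedo, P. Shumyatsky, On finiteness of verbal subgroups, arXiv:2009.10121.
\bibitem{bks} S. Brazil, A. Krasilnikov, P. Shumyatsky, Groups with bounded verbal conjugacy classes, J. Group Theory 9 (2006), 127--137.
\bibitem{dstt} C. Delizia, P. Shumyatsky, A. Tortora, M. Tota, On conciseness of some commutator words, Arch. Math. (Basel) 112 (2019), 27--32.
\bibitem{femotra} G. A. Fern\'andez-Alcober, M. Morigi, G. Traustason, A note on conciseness of Engel words, Comm. Algebra 40 (2012), 2570--2576.
\bibitem{fp1} G. A. Fern\'andez-Alcober, M. Pintonello, Conciseness on normal subgroups and new concise words from lower central and derived words, arXiv:2304.06380.
\bibitem{fp2} G. A. Fern\'andez-Alcober, M. Pintonello, Conciseness on normal subgroups and new concise words from outer commutator words, arXiv:2404.00023.
\bibitem{ivanov} S. V. Ivanov, P. Hall's conjecture on the finiteness of verbal subgroups, Soviet Math. (Iz. VUZ) 33 (1989), no. 6, 59--70.
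\bibitem{is} S. V. Ivanov, A. M. Storozhev, Non-Hopfian relatively free groups, Geom. Dedicata 114 (2005), 209--228; arXiv:math/0312491.
\bibitem{kost} A. I. Kostrikin, Around Burnside, Springer, Berlin, 1990.
\bibitem{olsh} A. Yu. Olshanskii, Geometry of Defining Relations in Groups, Kluwer, Dordrecht, 1991.
\bibitem{robinson} D. J. S. Robinson, A Course in the Theory of Groups, 2nd ed., Springer, New York, 1996.
\bibitem{segal} D. Segal, Words: Notes on Verbal Width in Groups, Cambridge University Press, Cambridge, 2009.
\bibitem{stor} A. Storozhev, Infinite cyclic verbal subgroups of relatively free groups, Proc. Amer. Math. Soc. 124 (1996), 2953--2954.
\bibitem{ts} R. F. Turner-Smith, Finiteness conditions for verbal subgroups, J. London Math. Soc. 41 (1966), 166--176.
\bibitem{jcrw} J. C. R. Wilson, On outer-commutator words, Canad. J. Math. 26 (1974), 608--620.
\end{thebibliography}
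\end{document}
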